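\documentclass[aps,twocolumn,prl,reprint]{revtex4}

\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\nc}{N_C}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\hm}{\mathcal{E}}

\begin{document}

\title{An exact scaling relation for spin-glass chaos in thermal boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study chaos in the Gaussian Edwards-Anderson Ising spin glass
analytically, through crossings of the free energies of its $2^d$
periodic and antiperiodic boundary conditions. Simulations have found
that the chaos exponent $\zeta$, the dimension $d_s$ obtained from energy
differences at crossings, and the stiffness exponent $\theta$
approximately obey $\zeta=d_s/2-\theta$. We prove this relation with no
assumption about the nature of the low-temperature phase. It follows from
two-sided bounds on the number of crossings that hold at every size,
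temperature, and dimension. Here energy differences are averaged
harmonically, and the boundary conditions carry random offsets that may
vanish as the size grows. The main step is to show that the distribution
of the sample stiffness has a single scale and no pseudogap. We also prove
that almost all samples whose dominant boundary condition changes with
temperature require a population exponential in the stiffness in
population annealing, once the stiffness is large.
\end{abstract}

\maketitle

A small change of the temperature or of the couplings can rearrange the
equilibrium state of a spin glass on large length scales. This effect,
known as chaos, was predicted by renormalization-group and scaling
arguments \cite{mckay,fh86,bm87}. It has since been used to interpret
rejuvenation experiments and to explain why some samples are much harder
to equilibrate than others \cite{fernandez}. The central quantitative
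prediction of the scaling theory is
\begin{equation}
\zeta=d_s/2-\theta ,
\label{eq:relation}
\end{equation}
which ties the chaos exponent $\zeta$ to the domain-wall dimension $d_s$
and the stiffness exponent $\theta$.

For the short-range Edwards-Anderson (EA) model \cite{ea}, the support
for Eq.~(\ref{eq:relation}) is numerical \cite{sasaki,kk07,thomas}.
There are now proofs of bond chaos in the EA model \cite{chatterjee,cks},
and of temperature chaos in the Sherrington-Kirkpatrick model \cite{al1}
and in directed polymers \cite{ggh}. These do not address
Eq.~(\ref{eq:relation}) for the EA model.

Wang, Machta, and Katzgraber \cite{wmk15} tested the relation using
{\em thermal boundary conditions} (TBC) \cite{wmk14}, an ensemble in which
each of the $2^d$ periodic or antiperiodic boundary conditions (BCs) has
its Boltzmann weight. They obtained $\zeta$ from the number of temperatures
at which the dominant BC changes, $d_s/2$ from the energy difference at
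crossings, and $\theta$ from the median sample stiffness. For $d=3$ and
$L\le12$ they found $\zeta=0.96(5)$, $d_s/2=1.18(2)$, and
$\theta=0.27(2)$. They also observed that samples with crossings are
harder to simulate. The method was later applied to bond chaos
\cite{wmk16} and to four dimensions \cite{wwl}.

Here we prove a finite-size form of Eq.~(\ref{eq:relation}) for crossings
in TBC, with explicit constants that do not depend on size, temperature,
or dimension. We then turn the observed correlation between chaos and
hardness into a lower bound on the cost of population annealing. Our
observables differ from those of Ref.~\cite{wmk15} in two ways: we give
the BCs small random offsets, and we use the harmonic mean of the energy
differences.

What is missing from the usual argument? A free-energy difference of
typical size $L^\theta$ that changes with temperature at the rate
$L^{d_s/2}$ is expected to vanish about $L^{d_s/2-\theta}$ times in a unit
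interval. This count assumes that the probability density of the
difference at zero is of order $L^{-\theta}$, which is a postulate of the
droplet theory \cite{fh86,fh88}. A pseudogap at zero would suppress
crossings, and an excess of soft samples would enhance them. Indeed,
Ref.~\cite{wmk14} left open whether the scaled distribution of the sample
stiffness has an atom at zero. We show that gauge symmetry and convexity
exclude both possibilities.

We consider the EA model on a hypercubic torus of side $L\ge3$ in
$d\ge2$ dimensions. It has $N_b=dL^d$ bonds with independent standard
Gaussian couplings $J=(J_b)$. The $M=2^d$ BCs are labeled
$i=0,\dots,M-1$, with $0$ fully periodic. For a bond $b=\langle xy\rangle$
set $s_b=\pm\sigma_x\sigma_y$, with the minus sign if $b$ crosses an
antiperiodic boundary. Let $C_i$ be the set of bond configurations
$s=(s_b)$ that occur in BC $i$. Up to an irrelevant factor of two,
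\begin{equation}
\mathcal{H}=-J\cdot s,\qquad Z_i=\sum_{s\in C_i}e^{\beta J\cdot s}.
\end{equation}
Under bond-by-bond multiplication the union of the $C_i$ is a group,
$C_0$ is a subgroup, and the $C_i$ are its cosets. For $t\in C_i$ the map
$J\to tJ$ preserves the distribution of the couplings and permutes the
partition functions, exchanging $Z_0$ and $Z_i$. For $t\in C_0$ it leaves
each of them unchanged. All BCs are therefore statistically equivalent.

In TBC the weight of BC $i$ is $p_i=Z_i/Z$, where $Z=\sum_iZ_i$. Its mean
energy is $E_i=-\partial_\beta\log Z_i$. The sample stiffness is
$\lambda=\log(f/(1-f))$ with $f=\max_ip_i$ \cite{wmk14}. Square brackets
denote the disorder average. We define
\begin{equation}
\Lambda=1+\max(0,\mathrm{median}\,\lambda),\qquad
h=\Big[1-\sum_ip_i^2\Big].
\end{equation}
Thus $\Lambda\sim L^\theta$ is the typical stiffness, and $h\le1$ is the
probability that two replicas have different BCs. Since
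$f^2\le\sum_ip_i^2\le f$,
\begin{equation}
[1-f]\le h\le 2[1-f].
\label{eq:hf}
\end{equation}

Our main tool is the following consequence of Pr\'ekopa's theorem, which
states that every marginal of a log-concave function is log-concave
\cite{prekopa}.

{\em Lemma.} Let $\log D(J,x)$ be jointly convex in $J$ and a real
parameter $x$. Suppose that $D(tJ,x)=D(J,x)$ for all $t\in C_0$ and that
$Z_i/D$ is bounded. Then $[Z_i/D]$ is a log-concave function of $x$.

To see this, note that any two elements of $C_i$ differ by an element of
$C_0$. All terms of $Z_i/D$ therefore have the same average, and for any
fixed $s\in C_i$,
\begin{equation}
[Z_i/D]\propto\int dJ\;e^{-|J|^2/2+\beta J\cdot s-\log D(J,x)} .
\end{equation}
The integrand is log-concave in $(J,x)$, which proves the lemma. Each
$\log Z_j$ is convex in $J$, and the logarithm of a sum of exponentials of
convex functions is convex. The lemma thus applies to all the
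denominators used below. The idea of pinning one configuration by gauge
symmetry and applying Pr\'ekopa's theorem was used by Aronow and Lopatto
to study fluctuations of the mean-field free energy \cite{al2}. Boursier
and Mourrat also exploit the log-concavity of the disorder given a
sampled configuration \cite{bm26}.

We first determine the shape of the stiffness distribution.

{\em Theorem 1.} For all $d$, $L$, $\beta>0$, and $x\ge0$,
\begin{align}
\Prob(\lambda\le x)&\le4h(1+x),\label{eq:head}\\
\Prob(\lambda\ge x)&\le2e^{-hx},\label{eq:tail}
\end{align}
and consequently
\begin{equation}
1/8\le h\Lambda\le12/5 .
\label{eq:hLambda}
\end{equation}

For the proof, let $Y=Z-Z_0$ and, for $j\ne0$, define
\begin{equation}
\Phi(x)=\Big[\frac{Z_0}{Z_0+e^xY}\Big],\quad
\Psi_j(x)=\Big[\frac{Z_j}{e^{-x}Z_0+Y}\Big].
\end{equation}
These $M$ functions are log-concave by the lemma. They sum to one, and
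each equals $1/M$ at $x=0$. Set $S=M\Phi$. Then $S(0)=1$ and
$S'(0)=-M[p_0(1-p_0)]=-h$, so log-concavity gives $S(x)\le e^{-hx}$.

For a lower bound on $S$ we use the $\Psi_j$. They are increasing and
their sum is at most one, so $1/M\le\Psi_j(x)\le2/M$ for $x\ge0$. Since
$\Psi_j'/\Psi_j$ is nonincreasing, $\Psi_j'(x)\le2\Psi_j'(0)$. Summing over
$j$ gives $-S'(x)\le2h$. Hence
\begin{equation}
1-2hx\le S(x)\le e^{-hx},\qquad x\ge0 .
\label{eq:S}
\end{equation}
This two-sided use of log-concavity is familiar from the theory of
bi-log-concave distributions \cite{dkw}.

It remains to relate $S$ to $\lambda$. By the equivalence of the BCs,
\begin{equation}
S(x)=\sum_i\Big[\frac{p_i}{p_i+e^x(1-p_i)}\Big].
\end{equation}
In each sample the dominant BC contributes $\varphi(\lambda-x)$, where
$\varphi(u)=1/(1+e^{-u})$. The other BCs have $p_i\le1/2$, so together they
contribute at most $2(1-f)$ when $x\ge0$. By Eq.~(\ref{eq:hf}),
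\begin{equation}
[\varphi(\lambda-x)]\le S(x)\le[\varphi(\lambda-x)]+2h .
\label{eq:sandwich}
\end{equation}
Now $\varphi(\lambda-x)\ge1/2$ if $\lambda\ge x$, and
$1-\varphi(\lambda-x)\ge1/2$ if $\lambda\le x$. Equations~(\ref{eq:S}) and
(\ref{eq:sandwich}) then give Eqs.~(\ref{eq:head}) and (\ref{eq:tail}).
Taking $x=\Lambda-1$ in Eq.~(\ref{eq:head}) gives $h\Lambda\ge1/8$. If
$\Lambda>1$, the same choice in Eq.~(\ref{eq:tail}) gives
$h(\Lambda-1)\le\log4$. In either case $h\Lambda\le1+\log4<12/5$, which
completes the proof.

Theorem 1 answers the question left open in Ref.~\cite{wmk14}. Suppose
that $\Lambda\to\infty$, and pass to a subsequence along which
$h\Lambda\to\kappa$ and the distribution function of $\lambda/\Lambda$
tends to a limit $G$. Equation~(\ref{eq:sandwich}) gives
$S(\Lambda z)\to1-G(z)$, and $G$ is continuous because $|S'|\le2h$.
Therefore
\begin{equation}
1-e^{-\kappa z}\le G(z)\le2\kappa z ,\qquad z\ge0 .
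\end{equation}
The scaled distribution has neither an atom nor a pseudogap at zero.
Since $G(1)=1/2$, we also obtain $1/4\le\kappa\le\log2$.

We now count crossings in a compact interval $I$ of positive inverse
temperatures. Fix $0<\epsilon\le1$ and add an offset $\epsilon g_i$ to
$\log Z_i$. The $g_i$ are independent Gumbel variables, with density
$\pi(g)=\exp(-g-e^{-g})$. They are drawn once for each sample and do not
depend on $\beta$. This amounts to giving the BCs slightly unequal prior
weights, and Ref.~\cite{wmk15} corresponds to $\epsilon=0$.

A {\em dominant crossing} is a value of $\beta$ at which the BC with the
largest $\log Z_i+\epsilon g_i$ changes. Let $\nc$ be the number of
dominant crossings in $I$, averaged over samples and offsets. Let $\hm$ be
the harmonic mean of the energy difference between the two crossing BCs,
pooled over all samples,
\begin{equation}
\frac1\hm=\frac1\nc\Big[\sum_{\rm crossings}\frac1{|\Delta E|}\Big].
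\end{equation}
Here the brackets include the average over offsets.

{\em Theorem 2.} For all $d$, $L$, $I$, and $0<\epsilon\le1$,
\begin{equation}
\frac{\hm}{1600}\int_I\frac{d\beta}{\Lambda}\;\le\;\nc\;\le\;
\frac{12\,\hm}{5\,\epsilon}\int_I\frac{d\beta}{\Lambda}.
\label{eq:main}
\end{equation}
In particular, let $\epsilon=L^{-o(1)}$, for example $\epsilon=1/\log L$.
If $\Lambda=L^{\theta+o(1)}$ uniformly on $I$ and
$\hm=L^{d_s/2+o(1)}$, then $\nc=L^{\zeta+o(1)}$ with
$\zeta=d_s/2-\theta$.

The proof begins with a formula of Kac-Rice type \cite{kac}. Put
$r=1/\epsilon$, $\ell_i=r\log Z_i$, and $q_i=Z_i^r/\sum_kZ_k^r$. Fix the
couplings and all offsets except $g_j$. BCs $i$ and $j$ are tied at
$\beta$ when $g_j$ equals
\begin{equation}
u(\beta)=g_i+\ell_i(\beta)-\ell_j(\beta),\qquad |u'|=r|E_i-E_j| .
\end{equation}
The function $E_i-E_j$ is analytic. As $\beta\to\infty$ it tends to a
difference of ground-state energies, which is almost surely nonzero. It
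therefore has finitely many zeros in $I$, and tangential ties have
probability zero. A triple tie confines two offsets to a smooth curve, so
it too has probability zero. Thus the dominant crossings are exactly the
ties between the two leading BCs.

By the change of variables $g_j=u(\beta)$, ties between $i$ and $j$ occur
with density $\pi(u)|u'|$ in $\beta$. We multiply by the indicator that all
other BCs lie below the tied pair and average over the remaining offsets.
With $y=\ell_i+g_i$, the factor multiplying $|u'|$ becomes
\begin{multline}
\int dy\;\pi(y-\ell_i)\,\pi(y-\ell_j)\prod_{k\ne i,j}\exp(-e^{\ell_k-y})\\
=\int dy\;e^{\ell_i+\ell_j-2y}\exp\Big(-\sum_ke^{\ell_k-y}\Big)=q_iq_j .
\end{multline}
Hence, for any function $F\ge0$,
\begin{multline}
\Big[\sum_{\rm crossings}F(|\Delta E|)\Big]\\
=r\int_Id\beta\sum_{i<j}\big[q_iq_j\,|E_i-E_j|\,F(|E_i-E_j|)\big].
\label{eq:rice}
\end{multline}
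The choice $F=1$ shows that $\nc$ is finite. The choice $F(v)=1/v$ gives
\begin{equation}
\nc=\frac\hm2\int_Ih_\epsilon\,d\beta,\qquad
h_\epsilon=r\Big[1-\sum_iq_i^2\Big].
\label{eq:exact}
\end{equation}
By Eq.~(\ref{eq:hLambda}), Theorem 2 follows once we show that
\begin{equation}
h/100\le h_\epsilon\le2h/\epsilon .
\label{eq:heps}
\end{equation}

Let $q_*=\max_iq_i$. Since $r\ge1$ we have $q_*\ge f$, so
$1-\sum_iq_i^2\le2(1-q_*)\le2(1-f)$. With Eq.~(\ref{eq:hf}) this is the
upper bound.

The lower bound says that there is no pseudogap at any resolution
$\epsilon$. To prove it, apply the lemma with
\begin{equation}
D=\Big(Z_0^r+e^{rx}\sum_{j\ne0}Z_j^r\Big)^{1/r},
\end{equation}
and call the resulting log-concave function $\Phi_r=[Z_0/D]$. Put
$w_i=q_i^{1/r}$, and note that $\max(p_i,q_i)\le w_i\le1$. The ratio
$Q=(Z_0/D)^r$ satisfies $\partial_xQ=-rQ(1-Q)$ and equals $q_0$ at $x=0$.
At that point, therefore,
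\begin{align}
\Phi_r&=[w_0],\qquad \Phi_r'=-[w_0(1-q_0)],\nonumber\\
\Phi_r''&=[w_0(1-q_0)^2]-r[w_0q_0(1-q_0)] .
\end{align}
The inequality $\Phi_r\Phi_r''\le\Phi_r'^2$ can be rewritten as
\begin{equation}
r[w_0q_0(1-q_0)]\ge[w_0(q_0-c)^2],\quad c=\frac{[w_0q_0]}{[w_0]} .
\end{equation}
The same inequality holds for every BC, with the same $c$. Summing over
BCs and using $w_i\le1$ on the left, we find
\begin{equation}
h_\epsilon\ge\sum_i[w_i(q_i-c)^2].
\label{eq:var}
\end{equation}

If $c\ge3/4$, we keep only the BCs that are not dominant in
Eq.~(\ref{eq:var}). They have $q_i\le1/2$ and $w_i\ge p_i$, so
$h_\epsilon\ge[1-f]/16\ge h/32$. If $c<3/4$, let $P=\Prob(q_*\ge7/8)$.
Keeping only the dominant BC gives $h_\epsilon\ge7P/512$. The definition
of $h_\epsilon$ also gives $h_\epsilon\ge[1-q_*]\ge(1-P)/8$. For every $P$
the larger of these two bounds is at least $7/568>h/100$. This proves
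Eq.~(\ref{eq:heps}) and Theorem 2.

The constants are much better for $\epsilon=1$, where $h_\epsilon=h$. The
ratio of $\nc$ to $\hm\int_Id\beta/\Lambda$ then lies between $1/16$ and
$6/5$ for all sizes. If $\Lambda\to\infty$ uniformly on $I$, its limit
points lie between $1/8$ and $(\log2)/2\approx0.35$. The stiffness and the
energy difference thus fix the number of crossings to within a factor of
three, with no adjustable parameter.

Equation~(\ref{eq:rice}) also explains why the harmonic mean appears.
It shows that $\hm$ is the ordinary mean of $|E_i-E_j|$ over samples and
temperatures with the coexistence weight $q_iq_j$. This is the energy of a
domain wall whose free energy is near zero, which is the quantity in the
scaling argument. Averaging over crossings instead gives each wall an
extra weight $|\Delta E|$, because fast walls cross more often, and the
harmonic mean removes this bias.

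Reference~\cite{wmk15} used the arithmetic mean and the median of
$|\Delta E|$. Over the dominant crossings the former is at least $\hm$ and
the latter is at least $\hm/2$. For these two estimators Theorem 2
therefore gives $\zeta\le d_s/2-\theta$, with equality exactly when they
scale like $\hm$. The measured values, $\zeta=0.96(5)$ and
$d_s/2-\theta=0.91(3)$, are consistent with equality. Since our proof uses
no picture of the ordered phase, this agreement cannot distinguish the
droplet theory from replica symmetry breaking. That information lies in
the values of the exponents.

A related convexity argument bounds those values. Fix $s\in C_i$ and
$s'\in C_j$, and consider the density on couplings proportional to
$\exp(-|J|^2/2+\beta J\cdot(s+s'))/Z^2$. It is invariant under
$J\to ss'J$, which reverses the sign of $J\cdot(s-s')$, so this variable
has mean zero. The Brascamp-Lieb inequality \cite{bl} states that
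$\mathrm{Var}(v\cdot J)\le|v|^2$ under any density $e^{-|J|^2/2-V(J)}$ with
$V$ convex; see Ref.~\cite{bm26} for a similar use. The second moment of
$J\cdot(s-s')$ is thus at most $4N_b$. Summing over $s$ and $s'$ and using
Jensen's inequality for the thermal average gives
\begin{equation}
[p_ip_j(E_i-E_j)^2]\le4N_b\,[p_ip_j].
\end{equation}
We also have $q_iq_j\le Z_iZ_j/\max_kZ_k^2\le M^2p_ip_j$. By the
Cauchy-Schwarz inequality, Eq.~(\ref{eq:rice}) then gives
$\nc\le rM^2\sqrt{N_b}\int_Ih\,d\beta$. Together with
Eqs.~(\ref{eq:exact}) and (\ref{eq:heps}), this implies $d_s\le d$ and
$\zeta\le d/2-\theta$ in the setting of Theorem 2.

The counting argument applies equally to bond chaos \cite{wmk16}. Fix
$\beta$ and let $J(\alpha)=J^{(0)}\cos\alpha+J^{(1)}\sin\alpha$, with two
independent samples $J^{(0)}$ and $J^{(1)}$. Then
$\partial_\alpha\log Z_i=\beta\,m_i\cdot\partial_\alpha J$, where $m_i$ is the
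thermal average of $s$ in BC $i$. The vector $\partial_\alpha J$ is
standard Gaussian and independent of $J(\alpha)$. The mean number of
dominant crossings per unit $\alpha$ is therefore
\begin{equation}
\frac{\beta h_\epsilon}{\sqrt{2\pi}}\;
\frac{\sum_{i<j}[q_iq_j\,|m_i-m_j|]}{\sum_{i<j}[q_iq_j]} .
\end{equation}
The quantity $|m_i-m_j|^2/4$ measures the area of the domain wall, and at
zero temperature it is the number of bonds in the wall. For bond chaos,
Eq.~(\ref{eq:relation}) thus holds with $d_s$ defined geometrically.

We turn to computational hardness. Population annealing
\cite{hi,machta,wmkpa} cools $R_0$ replicas through a finite schedule of
temperatures, resampling them at each step. In TBC each replica inherits
the BC of its ancestor. Let $n_a$ be the fraction of the final population
descended from initial replica $a$. The hardness measure of
Ref.~\cite{wmk15} is the family size
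$\rho=\lim_{R_0\to\infty}R_0\exp(\sum_an_a\log n_a)$. If this limit does
not exist, the bounds below hold for the lower limit. No offsets are used
here. We say that a sample {\em switches} if its dominant BCs at $\beta$
and at $\beta'>\beta$ differ.

{\em Theorem 3.} For any schedule that passes through $\beta$ and ends at
$\beta'$, any number of sweeps, and any $x\ge0$,
\begin{equation}
\Prob(\mathrm{switch},\ \log\rho\le x)\le
\frac{10\,(1+2x+2\log M)}{\Lambda(\beta)} .
\label{eq:hard}
\end{equation}

For the proof, fix a sample and write $p_i$ and $p_i'$ for the weights at
$\beta$ and $\beta'$. As $R_0\to\infty$, the number of replicas in BC $i$
at these temperatures, divided by $R_0$, converges in probability to $p_i$
and $p_i'$. This is the law of large numbers for sequential Monte Carlo
\cite{delmoral}. A family that survives to the end has at least one member
at $\beta$. The final weight $p_i'+o(1)$ is thus shared among at most
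$R_0(p_i+o(1))$ families. The entropy is largest when they have equal
sizes, so $-\sum_an_a\log n_a\le\sum_ip_i'\log(R_0p_i/p_i')+o(1)$, that is,
\begin{equation}
\log\rho\ge\sum_ip_i'\log(p_i'/p_i).
\label{eq:kl}
\end{equation}
If the sample switches, the BC that dominates at $\beta$ has $p'\le1/2$.
All the others have $p_i\le1-f\le e^{-\lambda}$, with $f$ and $\lambda$
evaluated at $\beta$. Since $\sum_ip_i'\log p_i'\ge-\log M$, we obtain
\begin{equation}
\log\rho\ge\lambda/2-\log M .
\end{equation}
Equation~(\ref{eq:hard}) now follows from Eqs.~(\ref{eq:head}) and
(\ref{eq:hLambda}).

It is known that modes with little weight at intermediate temperatures
slow down tempering algorithms \cite{wsh}, and Eq.~(\ref{eq:kl}) is a bound
of that kind. Theorem 1 supplies the size of the effect in the EA model.
Suppose that $\theta>0$ and that the fraction of switching samples stays
bounded away from zero. Then, for every $\delta>0$, all but a vanishing
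fraction of these samples have $\rho\ge\exp(L^{\theta-\delta})$. This
remains true if the replicas are perfectly equilibrated within each BC.
The bound is weaker than the fit $\log\rho\propto L$ of Ref.~\cite{wmk15},
because it counts only the cost of exchanging BCs.

We have shown that the relation $\zeta=d_s/2-\theta$ for
boundary-condition crossings follows from gauge symmetry and
log-concavity, and that the same two properties convert chaos into
hardness. Theorems 1--3 hold without change for any symmetric log-concave
coupling density. Several questions remain. We have not proved that the
exponents exist, or that $\theta$ and $\zeta$ are positive. The upper bound
in Eq.~(\ref{eq:main}) does not extend to $\epsilon=0$, since it does not
control samples whose free-energy differences are far smaller than the
temperature. Finally, for temperature chaos we define $d_s$ through energy
differences, as in Ref.~\cite{wmk15}. Showing that it equals the geometric
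dimension would prove that temperature chaos and bond chaos have the same
exponent.

\end{document}
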